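\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ex}{\mathcal E}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\SCinf}{\textup{(SC$_\infty$)}}
\newcommand{\MB}{\textup{(MB)}}
\newcommand{\LG}{\textup{(LG)}}
\DeclareMathOperator{\Tr}{Tr}

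\title{Traces at infinity and an exact mass criterion\\
for the filtration equation on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the bounded solutions of the filtration equation
$(\partial_t+\Delta\Phi)u=0$, $\Phi u=\phi\circ u$, on an arbitrary connected
weighted graph with killing, for every continuous increasing $\phi$. Along
almost every exploding path of the random walk, $\Phi u$ converges strongly in
$L^2(0,T)$. The limit is a function of time and of a point of the exit
boundary. This trace and the initial datum can be prescribed independently,
and together they determine the solution. The theorem of Bianchi, Hua, Setti
and Wojciechowski, that bounded solutions are unique exactly under stochastic
completeness at infinity, follows by asking whether the exit boundary is null.

We also determine all pairs of a graph and a nonlinearity for which the
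generalized mass balance holds, without any growth or finite measure
assumption. For $\phi(r)=r|r|^{m-1}$ on a transient graph with Green function
$g$, minimal solutions satisfy the balance if and only if the graph is
stochastically complete at infinity after its measure is multiplied by
$g(o,\cdot)^{(1-m)/m}$. On a Cayley graph of polynomial growth of degree
$N\ge3$, mass is conserved if and only if
$\int_0^1\phi(r)^{-N/(N-2)}\dd r=\infty$.
\end{abstract}

\section{Introduction}

Brownian motion on a Riemannian manifold has infinite lifetime precisely when
bounded solutions of the heat equation are determined by their initial
values; see \cite{Gri99} for a survey of this property, stochastic
completeness. Grillo, Ishige and Muratori \cite{GIM} discovered that the heat
equation can be replaced here by a fast diffusion equation, and together with
Punzo \cite{GIMP} they treated general filtration equations. The elliptic part
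of this theory was carried over to graphs by Schmidt and Zimmermann \cite{SZ},
and the parabolic part by Bianchi, Hua, Setti and Wojciechowski \cite{BHSW}.

We work in the framework of \cite{KLW,BHSW}. A graph $G=(X,w,\kappa,\mu)$
consists of a countably infinite set $X$, a symmetric weight $w\ge0$ with
$w(x,x)=0$ and $\sum_yw(x,y)<\infty$, a killing term $\kappa\ge0$ and a
measure $\mu>0$. Graphs are connected, but need not be locally finite. The
Laplacian is
\[
 \Delta f(x)=\frac1{\mu(x)}\sum_{y\in X}w(x,y)(f(x)-f(y))
 +\frac{\kappa(x)}{\mu(x)}f(x).
\]

\begin{definition}[Keller--Lenz \cite{KL}]
Let $e^{-tL}$ be the minimal heat semigroup of $G$. The graph is
\emph{stochastically complete at infinity}, written \SCinf{}, if
$e^{-tL}1+\int_0^te^{-sL}(\kappa/\mu)\dd s=1$ for all $t>0$.
\end{definition}

Let $\mathcal I$ be the set of continuous, weakly increasing, nonconstant
$\phi\colon\R\to\R$ with $\phi(0)=0$, and put $\Phi u=\phi\circ u$. We study
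the filtration equation, or generalized porous medium equation,
\begin{equation}\tag{GPME}\label{eq:GPME}
 (\partial_t+\Delta\Phi)u=0\quad\text{on }(0,T)\times X,
 \qquad u(0,\cdot)=u_0 .
\end{equation}
The main theorem of \cite{BHSW} is a dichotomy: for bounded $u_0$ there is
exactly one bounded solution if \SCinf{} holds, and there are infinitely many
otherwise. The latter are obtained from constant exterior values along an
exhaustion. The dichotomy does not say what the other solutions are, or which
additional data restore uniqueness.

For linear equations such questions go back to Feller's theory of the exit
boundary \cite{Fel}. The closest nonlinear results that we know concern the
filtration equation on $\R^N$ with a rapidly decaying density. Eidus and Kamin
\cite{EK} proved uniqueness of positive solutions for which $\int_0^t\Phi u$
vanishes at infinity, and Punzo \cite{Pun} constructed solutions for which it
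approaches a given function of time. Grillo, Muratori and Punzo \cite{GMP}
obtained existence and uniqueness for continuous limits depending only on
time, under additional hypotheses on a $C^1$ nonlinearity and on the data.
These results single out particular families of solutions.

Our first result describes all bounded solutions. Let $(Y_n)$ be the jump
chain of $G$. The \emph{exit boundary} $(\Ex,\nu)$ is the measure space formed
by the exploding paths and the shift-invariant events, see
Definition~\ref{def:exit}. It does not depend on $\phi$, and $\nu=0$ if and
only if \SCinf{} holds. Set
\[
 \mathcal B:=\{b\in L^\infty((0,T)\times\Ex)\mid
 \phi(-R)\le b\le\phi(R)\text{ for some }R>0\}.
\]

\begin{mainthm}[see Theorem~\ref{thm:class}]\label{thm:A}
Let $G$ be a graph, $\phi\in\mathcal I$ and $T>0$. For every bounded solution
$u$ of \eqref{eq:GPME}, the limit
\[
 \Tr u:=\lim_{n\to\infty}\phi(u(\cdot,Y_n))
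\]
exists in the norm of $L^2(0,T)$ along almost every exploding path. The map
$u\mapsto(u(0),\Tr u)$ is an order isomorphism from the set of all bounded
solutions onto $\ell^\infty(X)\times\mathcal B$.
\end{mainthm}

The set $\mathcal B$ is a single point under \SCinf{} and is
infinite-dimensional otherwise, so Theorem~\ref{thm:A} contains the dichotomy
of \cite{BHSW}. The difficulty is that the equation yields directly only a
trace which is weak in time. The uniqueness proof in \cite{BHSW} reduces to an
ordered pair of extremal solutions, but a weak trace gives no control of
$|\Phi u-\Phi\tilde u|$ for two unordered solutions. We use instead a maximal
function of the time primitive of $\Phi u-\Phi\tilde u$. Strong convergence is
deduced afterwards, from uniqueness and an energy estimate.

The second main theorem of \cite{BHSW} concerns the \emph{generalized mass
balance}
\begin{equation}\tag{MB}
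 \sum_xu(t,x)\mu(x)+\int_0^t\sum_x\kappa(x)\phi(u(s,x))\dd s
 =\sum_xu_0(x)\mu(x),\qquad 0\le t\le T,
\end{equation}
for solutions $u\ge0$ with data in
$\mathcal D_+:=\{u_0\in\ell^1(X,\mu)\cap\ell^\infty(X)\mid u_0\ge0\}$. It
states that, for $\sup\phi>0$, the balance holds for all such bounded
solutions if and only if \SCinf{} holds, provided that $\mu(X)<\infty$ or
\begin{equation}\tag{LG}
 \limsup_{r\downarrow0}\phi(r)/r<\infty .
\end{equation}
This excludes fast diffusion on every graph of infinite measure. The
conservation theorem \cite[Theorem~2.5]{SuZ} for Leibenson's equation also
excludes fast diffusion, while \cite{BHSW2} proves extinction for small
exponents under a Sobolev inequality. We remove the proviso altogether. For a
transient graph, let $g_o$ be the Green function with pole at a fixed vertex
$o$, and put
\begin{equation}\label{eq:Gc}
 \psi(s):=\inf\{r\ge0\mid\phi(r)\ge s\},\qquad
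 G_c:=\Bigl(X,w,\kappa,\frac{\psi(cg_o)}{g_o}\,\mu\Bigr)
 \quad\text{for }0<c<c_\phi:=\frac{\sup\phi}{g_o(o)}.
\end{equation}

\begin{mainthm}[see Theorem~\ref{thm:mass}]\label{thm:B}
Let $G$ be transient and let $\phi\in\mathcal I$ with $\sup\phi>0$. The
minimal positive solution satisfies \MB{} for every $u_0\in\mathcal D_+$ if
and only if every $G_c$ satisfies \SCinf{}. All bounded positive solutions
with data in $\mathcal D_+$ satisfy \MB{} if and only if, in addition, $G$
satisfies \SCinf{}. On a recurrent graph they always satisfy \MB{}.
\end{mainthm}

For $\phi(r)=r|r|^{m-1}$ the condition concerns the single measure
$g_o^{(1-m)/m}\mu$. On Cayley graphs of polynomial growth of degree $N\ge3$ it
holds exactly for $m\ge(N-2)/N$, the complement of the extinction range of
\cite{BHSW2}. For general $\phi$ on these graphs, Corollary~\ref{cor:groups}
gives the analogue of an integral condition of B\'enilan and Crandall
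\cite{BC} on $\R^N$.

Section~\ref{sec:setting} introduces the exit boundary, and
Section~\ref{sec:finite} contains two estimates on finite sets. Uniqueness and
existence for a given trace are proved in Sections~\ref{sec:unique}
and~\ref{sec:exist}, and are combined in Section~\ref{sec:class}.
Section~\ref{sec:mass} treats the mass balance and ends with examples.

\section{Notation and background}\label{sec:setting}

This section fixes the notion of solution and develops the linear boundary
theory that we need.

We fix $\phi\in\mathcal I$, $T>0$, $o\in X$ and finite sets
$\Om_n\uparrow X$ containing $o$. Positive means $\ge0$. We write
$\|\cdot\|_1$ for the norm of $\ell^1=\ell^1(X,\mu)$ and
$\langle f,h\rangle=\sum_xf(x)h(x)\mu(x)$. If $\chi$ has finite support, then
$\Delta\chi\in\ell^1$, and Green's formula
$\langle\Delta f,\chi\rangle=\langle f,\Delta\chi\rangle$ holds for bounded
$f$. Since $w(x,\cdot)$ is summable, $\Delta$ commutes with bounded pointwise
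limits and with time integrals of bounded functions.

\begin{definition}
A \emph{bounded solution} is a bounded function $u\colon[0,T]\times X\to\R$
which satisfies \eqref{eq:GPME} pointwise and has
$u(\cdot,x)\in C([0,T])\cap C^1((0,T))$ for all $x$.
\end{definition}

Equivalently, $u$ is bounded, continuous in time at each vertex, and
\begin{equation}\label{eq:int}
 \Delta F_t=u_0-u(t)\quad\text{for }0\le t\le T,
 \qquad\text{where }F_t:=\int_0^t\Phi u(s)\dd s .
\end{equation}

Put $d(x):=\kappa(x)+\sum_yw(x,y)$ and $a:=\mu/d$. The \emph{jump chain}
$(Y_n)_{n\ge0}$ moves from $x$ to $y$ with probability $w(x,y)/d(x)$, and to
an absorbing state $\dagger$ with probability $\kappa(x)/d(x)$. We realize it
on the path space, with shift $\theta$, natural filtration $(\mathcal F_n)$
and laws $\PP_x$. We set $a(\dagger)=1$; all other functions on $X$ are given
the value $0$ at $\dagger$. If $P$ is the transition operator, then
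$\Delta f=(f-Pf)/a$.

\begin{definition}[Exit boundary]\label{def:exit}
The set of \emph{exploding paths} is $\Ex:=\{\sum_na(Y_n)<\infty\}$. It
carries the $\sigma$-algebra $\mathcal J$ of measurable $B\subseteq\Ex$ with
$\theta^{-1}B=B$, and the measure $\nu:=\PP_o|_{\mathcal J}$.
\end{definition}

Here $a(x)$ is the mean holding time at $x$ of the continuous-time walk.
Killed paths do not belong to $\Ex$. For $B\in\mathcal J$ the positive
function $x\mapsto\PP_x(B)$ is fixed by $P$, so by connectedness it vanishes
everywhere or nowhere. Thus all $\PP_x$ have the same null sets in
$\mathcal J$. We extend $b\in L^\infty(\nu)$ by zero outside $\Ex$ and set
\[
 Hb(x):=\EE_x[b],\qquad \gamma f:=\lim_{n\to\infty}f(Y_n)\quad\text{on }\Ex,
\]
the latter for those $f\colon X\to\R$ for which the limit exists $\nu$-a.e.

The next lemma is classical in substance \cite{Bla,Fel}. We prove it because
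we need killing and a specific formulation.

\begin{lemma}\label{lem:linear}
Let $b\in L^\infty(\nu)$, $f\in\ell^\infty(X)$ and $\beta>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Delta Hb=0$ and $\gamma Hb=b$.
\item If $\Delta f$ is bounded, then $\gamma f$ exists.
\item If $(\Delta+\beta)f\le0$ and $\gamma f=0$, then $f\le0$.
\item The map $\gamma$ is a linear bijection from
$\mathcal H:=\{f\in\ell^\infty(X)\mid(\Delta+1)f=0\}$ onto $L^\infty(\nu)$.
The function $U\in\mathcal H$ with $\gamma U=1$ satisfies $0\le U\le1$.
\item $G$ satisfies \SCinf{} if and only if $\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shift invariance and the Markov property give
$\EE_x[b\mid\mathcal F_n]=Hb(Y_n)$. Hence $PHb=Hb$, and (a) follows from
L\'evy's martingale convergence theorem.

Let $\pi_n:=\prod_{k<n}(1+\beta a(Y_k))^{-1}$. These products decrease to a
limit $\pi_\infty$, which is nonzero exactly on $\Ex$. Since
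$\pi_n-\pi_{n+1}=\beta a(Y_n)\pi_{n+1}$,
\begin{equation}\label{eq:mart}
 \EE_x[\pi_{n+1}f(Y_{n+1})\mid\mathcal F_n]-\pi_nf(Y_n)
 =-\beta^{-1}(\pi_n-\pi_{n+1})\,\bigl((\Delta+\beta)f\bigr)(Y_n).
\end{equation}
In (b), the absolute values of the right-hand sides have a uniformly bounded
sum. So $\pi_nf(Y_n)$ differs from a bounded martingale by a convergent
sequence, and it converges almost surely. Dividing by $\pi_n$ on $\Ex$ proves
(b). In (c), $\pi_nf(Y_n)$ is a bounded submartingale by \eqref{eq:mart}. It
tends to $0$ both on and off $\Ex$, so $f(x)\le0$.

For (d) take $\beta=1$. Injectivity follows from (c) applied to $\pm f$. The
function $U_b(x):=\EE_x[\pi_\infty b]$ satisfies
$\EE_x[\pi_\infty b\mid\mathcal F_n]=\pi_nU_b(Y_n)$. The case $n=1$ gives
$(1+a)U_b=PU_b$, that is, $U_b\in\mathcal H$, and $n\to\infty$ gives
$\gamma U_b=b$. Clearly $U=U_1$ has values in $[0,1]$. Finally, \SCinf{} is
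equivalent to $\mathcal H=\{0\}$ by \cite[Theorem~1]{KL}, which gives (e).
\end{proof}

\section{Finite subgraph comparison and a barrier at infinity}
\label{sec:finite}

We record one parabolic and one elliptic estimate on a finite set
$\Om\subseteq X$. Functions on $\Om$ are extended by zero to $X$. The first
estimate is the usual $\ell^1$-contraction; see \cite{BHSW2} for related
comparison principles. We need it for forcing terms that are only measurable
in time.

\begin{lemma}\label{lem:finite}
For $z_0\in\R^\Om$ and $f\in L^\infty((0,T);\R^\Om)$ there is a unique
absolutely continuous $z\colon[0,T]\to\R^\Om$ with $z(0)=z_0$ and
$\partial_tz+\Delta\Phi z=f$ on $\Om$ for a.e.\ $t$. Two such solutions
satisfy
\begin{equation}\label{eq:contr}
 \|(z(t)-\tilde z(t))_+\|_1
 \le\|(z_0-\tilde z_0)_+\|_1+\int_0^t\|(f-\tilde f)_+\|_1\dd s,
\end{equation}
and hence the same inequality with absolute values in place of positive parts.
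\end{lemma}

\begin{proof}
At a fixed time let $S=\{z>\tilde z\}\subseteq\Om$ and
$v=\Phi z-\Phi\tilde z$. Then $v\ge0$ on $S$ and $v\le0$ on $X\setminus S$.
The edges within $S$ cancel, so
\[
 \langle\Delta v,\one_S\rangle
 =\sum_{x\in S,\,y\notin S}w(x,y)(v(x)-v(y))+\sum_{x\in S}\kappa(x)v(x)\ge0 .
\]
For a.e.\ $t$ the derivative of $\|(z-\tilde z)_+\|_1$ equals
$\langle f-\tilde f-\Delta v,\one_S\rangle$. This proves \eqref{eq:contr} and
uniqueness. Carath\'eodory's theorem gives a local solution. Comparison with
the zero solution bounds it, so it extends to $[0,T]$.
\end{proof}

With $U$ from Lemma~\ref{lem:linear}(d), our barrier is $V:=1-U$. It satisfies
\[
 0\le V\le1,\qquad(\Delta+1)V=1+\kappa/\mu\ge1,\qquad\gamma V=0 .
\]

\begin{lemma}\label{lem:barrier}
Let $f\in\ell^\infty(X)$ and $C\ge0$. If $(\Delta+1)f\le C$ on $\Om$ and
$f\le0$ on $X\setminus\Om$, then $f\le CV$ on $X$.
\end{lemma}

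\begin{proof}
Otherwise $f-CV$ attains a strictly positive maximum at a vertex of $\Om$.
At that vertex $(\Delta+1)(f-CV)>0$, contrary to the hypothesis.
\end{proof}

\section{Uniqueness from the trace at infinity}\label{sec:unique}

We now attach a weak trace to each bounded solution and show that, together
with the initial datum, it determines the solution.

\begin{lemma}\label{lem:weak}
Let $u$ be a bounded solution with $|u|\le R$. For $\nu$-a.e.\ path,
$\phi(u(\cdot,Y_n))$ converges weakly in $L^2(0,T)$. The limits define
$\Tr u\in\mathcal B$ with $\phi(-R)\le\Tr u\le\phi(R)$, and $\Tr u$ is
characterized by
\begin{equation}\label{eq:trace}
 \gamma F_t=\int_0^t\Tr u(s,\cdot)\dd s\qquad\text{for }0\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:int} and Lemma~\ref{lem:linear}(b), there is a set of full
measure in $\mathcal J$ on which $F_t(Y_n)$ converges for all rational $t$.
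The corresponding functions $\one_{(0,t)}$ span a dense subspace of
$L^2(0,T)$, and the sequence $\phi(u(\cdot,Y_n))$ is bounded. It therefore
converges weakly, and the limit inherits the pointwise bounds. As a function
of the path, the limit is weakly $\mathcal J$-measurable with values in a
separable Hilbert space. It thus defines an element of
$L^2(\nu;L^2(0,T))=L^2((0,T)\times\Ex)$. Testing with $\one_{(0,t)}$ gives
\eqref{eq:trace}, and these identities determine the limit.
\end{proof}

Passing to time primitives is a standard device for the filtration equation
\cite{Vaz}. The point of the next proof is that a penalized maximum over time
of the primitive is a subsolution of a \emph{linear} elliptic equation.

\begin{theorem}[The trace determines the solution]\label{thm:unique}
Two bounded solutions with the same initial datum and the same trace coincide.
\end{theorem}

\begin{proof}
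Call the solutions $u,\tilde u$, and let $|u|,|\tilde u|\le R$. Fix $\eps>0$
and set
\[
 D(t,x):=\int_0^t\bigl(\phi(u(s,x))-\phi(\tilde u(s,x))\bigr)\dd s,
 \qquad M(x):=\max_{0\le t\le T}\bigl(D(t,x)-\eps t\bigr).
\]
The function $M$ is bounded and positive, and $\Delta D(t)=\tilde u(t)-u(t)$
by \eqref{eq:int}. By monotonicity and uniform continuity there is $\delta>0$
such that
\begin{equation}\label{eq:delta}
 r,\tilde r\in[-R,R],\quad\phi(r)-\phi(\tilde r)\ge\eps
 \quad\Longrightarrow\quad r-\tilde r\ge\delta .
\end{equation}

Suppose that $M(x)>0$. The maximum is then attained at some $t_x\in(0,T]$, and
the left derivative of $D(t,x)-\eps t$ at $t_x$ is $\ge0$. By
\eqref{eq:delta}, $u(t_x,x)-\tilde u(t_x,x)\ge\delta$. The function
$f:=D(t_x,\cdot)-\eps t_x$ satisfies $f\le M$ on $X$ and $f(x)=M(x)$. Hence
\[
 \Delta M(x)\le\Delta f(x)
 =\tilde u(t_x,x)-u(t_x,x)-\eps t_x\frac{\kappa(x)}{\mu(x)}\le-\delta .
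\]
If $M(x)=0$, then $\Delta M(x)\le0$ because $M\ge0$. Altogether,
$(\Delta+\beta)M\le0$ on $X$ with $\beta=\delta/(1+\|M\|_\infty)$.

Since the traces agree, along $\nu$-a.e.\ path we have $D(t,Y_n)\to0$ for all
$t$. The functions $D(\cdot,x)$ have a common Lipschitz constant, so the
convergence is uniform in $t$. Thus $\gamma M=0$, and
Lemma~\ref{lem:linear}(c) gives $M=0$. Letting $\eps\downarrow0$ we get
$D\le0$, and $D=0$ by symmetry. Therefore $\tilde u-u=\Delta D=0$.
\end{proof}

\section{Existence with a prescribed trace}\label{sec:exist}

Here we show that every element of $\mathcal B$ is attained, in the strong
sense. We follow the scheme of exhaustion and barriers for time integrals used
for constant data in \cite{GIMP,BHSW}. Our exterior datum is the harmonic
extension of the trace, and it is imposed on $\Phi u$ rather than on $u$.

\begin{theorem}[Every trace is attained]\label{thm:exist}
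Let $|u_0|\le R$ and let $b\in\mathcal B$ with $\phi(-R)\le b\le\phi(R)$.
There is a bounded solution $u$ with initial datum $u_0$, $\Tr u=b$ and
$|u|\le R$. It is increasing as a function of $(u_0,b)$. With a constant $C$
depending only on $\phi$, $R$ and $T$,
\begin{align}
 \Bigl|F_t-H\Bigl(\int_0^tb\dd s\Bigr)\Bigr|&\le CV
 \qquad\text{for }0\le t\le T,\label{eq:first}\\
 \int_0^T(\Phi u)^2\dd s-H\Bigl(\int_0^Tb^2\dd s\Bigr)&\le CV.
 \label{eq:second}
\end{align}
Moreover, $\phi(u(\cdot,Y_n))\to b$ in the norm of $L^2(0,T)$, $\nu$-a.e.
\end{theorem}

\begin{proof}
Put $K:=\max\{-\phi(-R),\phi(R)\}$. Choose a jointly measurable representative
of $b$ with values in $[\phi(-R),\phi(R)]$ and let $h(t):=H(b(t,\cdot))$.
Since this interval contains $0$, it also contains the values of $h$. By
Lemma~\ref{lem:linear}(a), $\Delta h(t)=0$.

\medskip\noindent\textbf{Step 1: Approximation.}
Let $u_n$ be the solution from Lemma~\ref{lem:finite} on $\Om_n$ with initial
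value $u_0|_{\Om_n}$ and forcing
\[
 f_n(t,x):=\frac1{\mu(x)}\sum_{y\notin\Om_n}w(x,y)h(t,y).
\]
With $v_n:=\Phi u_n+\one_{X\setminus\Om_n}h$, the equation reads
\begin{equation}\label{eq:approx}
 \partial_tu_n+\Delta v_n=0\qquad\text{on }\Om_n .
\end{equation}
The constant $R$ on $\Om_n$ is a solution with forcing
$\phi(R)\bigl(\kappa+\sum_{y\notin\Om_n}w(\cdot,y)\bigr)/\mu\ge f_n$. The
analogous statement holds for $-R$, so \eqref{eq:contr} gives $|u_n|\le R$.
Consequently $|v_n|\le K$ and $|\partial_tu_n(t,x)|\le2K/a(x)$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence
converges to a function $u$, uniformly in time at every vertex. Along it
$v_n\to\Phi u$ boundedly and pointwise. Integrating \eqref{eq:approx} and
passing to the limit gives \eqref{eq:int}, so $u$ is a bounded solution.

\medskip\noindent\textbf{Step 2: Identification of the trace.}
For fixed $t$, the function $D_n:=\int_0^t(v_n-h)\dd s$ vanishes outside
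$\Om_n$. It satisfies $|D_n|\le2KT$, and $\Delta D_n=u_0-u_n(t)$ on $\Om_n$.
Lemma~\ref{lem:barrier}, applied to $\pm D_n$, gives $|D_n|\le(2R+2KT)V$. In
the limit this is \eqref{eq:first}. Since $\gamma V=0$,
Lemma~\ref{lem:linear}(a) and \eqref{eq:trace} show that $\Tr u=b$.

By Theorem~\ref{thm:unique} the limit does not depend on the subsequence, so
the whole sequence converges. Each $u_n$ is increasing in $(u_0,b)$ by
\eqref{eq:contr}, and hence so is $u$.

\medskip\noindent\textbf{Step 3: Strong convergence.}
The inequality $r^2-\tilde r^2\le2r(r-\tilde r)$ and $\kappa\ge0$ give
$\Delta(v^2)\le2v\Delta v$ for bounded $v$. Set
\[
 W_n:=\int_0^Tv_n^2\dd s-H\Bigl(\int_0^Tb^2\dd s\Bigr).
\]
Then $W_n\le K^2T$. Outside $\Om_n$ we have $v_n^2=(Hb)^2\le H(b^2)$, so
$W_n\le0$ there. For $x\in\Om_n$, \eqref{eq:approx} gives
\[
 \Delta W_n(x)\le-2\int_0^T\phi(u_n(s,x))\,\partial_su_n(s,x)\dd s
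 =-2\int_{u_0(x)}^{u_n(T,x)}\phi(r)\dd r\le4RK .
\]
Lemma~\ref{lem:barrier} yields $W_n\le(4RK+K^2T)V$, and \eqref{eq:second}
follows. Evaluating \eqref{eq:second} along the chain, we find
\[
 \limsup_{n\to\infty}\int_0^T\phi(u(s,Y_n))^2\dd s\le\int_0^Tb^2\dd s
 \qquad\nu\text{-a.e.}
\]
Combined with weak convergence to $b$, this gives convergence in norm.
\end{proof}

\section{Parabolic classification}\label{sec:class}

The two preceding sections yield Theorem~\ref{thm:A}. They also show that the
parametrization is continuous in both directions.

\begin{theorem}[Classification of bounded solutions]\label{thm:class}
Let $G$ be a graph, $\phi\in\mathcal I$ and $T>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every bounded solution satisfies $\phi(u(\cdot,Y_n))\to\Tr u$ in the
norm of $L^2(0,T)$, $\nu$-a.e.
\item For every $(u_0,b)\in\ell^\infty(X)\times\mathcal B$ there is exactly
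one bounded solution with $u(0)=u_0$ and $\Tr u=b$.
\item Two bounded solutions satisfy $u\le\tilde u$ if and only if
$u(0)\le\tilde u(0)$ and $\Tr u\le\Tr\tilde u$.
\item Uniformly bounded solutions $u^k$ converge to a bounded solution $u$,
uniformly in time at every vertex, if and only if $u^k(0)\to u(0)$ pointwise
and $\Tr u^k\to\Tr u$ weakly in $L^2((0,T)\times\Ex)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{thm:unique} and~\ref{thm:exist} give (b). By
Lemma~\ref{lem:weak} and uniqueness, each bounded solution is the one
constructed in Theorem~\ref{thm:exist} from its own initial datum and trace.
This proves (a) and the ``if'' part of (c). The other part of (c) is clear.

For (d), let $|u^k|\le R$. As in Step~1 above, every subsequence has a further
subsequence along which $u^k$ converges to a bounded solution $\tilde u$,
uniformly in time at each vertex, and $\Tr u^k$ converges weakly to some
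$\tilde b\in\mathcal B$. The traces are uniformly bounded and
$\PP_x|_{\mathcal J}\ll\nu$. Hence
$H(\int_0^t\Tr u^k\dd s)\to H(\int_0^t\tilde b\dd s)$ pointwise. Estimate
\eqref{eq:first} holds for all $u^k$ with the same constant, so it holds for
$\tilde u$ and $\tilde b$. Thus $\Tr\tilde u=\tilde b$. By (b), either of the
two convergence hypotheses forces $\tilde u=u$ and $\tilde b=\Tr u$, which
proves both implications.
\end{proof}

\begin{remark}
If \SCinf{} holds, then $\nu=0$ and (b) is the uniqueness theorem of
\cite{BHSW}. If it fails, then the constant traces already give infinitely
many solutions. If $\dim\mathcal H=k<\infty$, then $\nu$ consists of $k$ atoms
by Lemma~\ref{lem:linear}(d). For every $\phi$, the bounded solutions with a
given initial datum are then parametrized by $k$ measurable functions of time
with values in some interval $[\phi(-R),\phi(R)]$.
\end{remark}

\begin{remark}
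The trace has to be taken of $\Phi u$. For the Stefan nonlinearity
$\phi(r)=(r-1)_+$, every $u_0\colon X\to[0,1]$ is a stationary solution,
however much it oscillates at infinity.
\end{remark}

\section{Generalized conservation of mass}\label{sec:mass}

In this section we prove Theorem~\ref{thm:B}. We assume $\sup\phi>0$, since
otherwise all positive solutions are stationary. The function
$\psi\colon[0,\infty)\to[0,\infty]$ from \eqref{eq:Gc} satisfies
\begin{equation}\label{eq:psi}
 \psi(s)\le r\iff s\le\phi(r)\qquad\text{for }r,s\ge0 .
\end{equation}
It is increasing and left-continuous, and vanishes only at $0$. For
$s<\sup\phi$ it is finite and $\phi(\psi(s))=s$.

We recall some standard facts about reversible chains, see \cite{Woe}. For
$A\subseteq X$ let $\tau_A:=\inf\{n\ge0\mid Y_n\notin A\}$, where killing
counts as leaving $A$, and put
\[
 g_A(x,y):=\frac1{d(y)}\sum_{n\ge0}\PP_x(Y_n=y,\ n<\tau_A),
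 \qquad q_A(x):=\PP_x(\tau_A=\infty).
\]
We write $g=g_X$, $g_o=g(o,\cdot)$ and $q=q_X$. The kernel $g_A$ is symmetric,
increasing in $A$, and finite for finite $A$. Moreover,
$g_{A\cap\Om_n}\uparrow g_A$ and
\begin{equation}\label{eq:hit}
 g_A(x,y)=\PP_y(Y_n=x\text{ for some }n<\tau_A)\,g_A(x,x).
\end{equation}
Either $g$ is finite everywhere and $G$ is \emph{transient}, or $g=\infty$ and
$G$ is \emph{recurrent}. In the first case each $g(x,\cdot)$ is bounded and
comparable to $g_o$, and $g_o\le g_o(o)$; in particular, $G_c$ is a graph. In
the second case the chain visits every vertex infinitely often, so $\kappa=0$
and $\nu=0$. Decomposing according to the last step gives, whenever the
kernels are finite,
\begin{align}
 \mu(y)\,\bigl(\Delta g_A(x,\cdot)\bigr)(y)
 &=\one_{\{x\}}(y)-\PP_x(\tau_A<\infty,\ Y_{\tau_A}=y),\label{eq:green}\\
 \sum_yg(x,y)\kappa(y)&=1-q(x).\label{eq:kill}
\end{align}

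We call $A$ \emph{massive} if $q_A\not\equiv0$. Neither this notion nor $g$
depends on $\mu$. The next lemma is a graph version, with killing, of criteria
from \cite{Gri99,GH}.

\begin{lemma}\label{lem:massive}
A transient graph satisfies \SCinf{} if and only if
$\sum_{y\in A}g_o(y)\mu(y)=\infty$ for every massive set $A$.
\end{lemma}

\begin{proof}
Suppose that the sum is finite for some $A$ with $q_A(x)>0$. Then
\[
 \EE_x\sum_n(a\one_A)(Y_n)=\sum_{y\in A}g(x,y)\mu(y)<\infty .
\]
Hence almost every path with $\tau_A=\infty$ explodes, and $\nu\ne0$.

Conversely, let $\nu\ne0$. Since $\gamma U=1$, the chain eventually stays in
$A:=\{U>1/2\}$ with positive probability. By the Markov property, $A$ is
massive. From $aU=PU-U$ we get $\sum_{n<k}P^n(aU)=P^kU-U\le1$ for all $k$.
Evaluating at $o$ gives $\sum_yg_o(y)U(y)\mu(y)\le1$, so
$\sum_Ag_o\mu\le2$.
\end{proof}

For $u_0\in\mathcal D_+$, Theorem~\ref{thm:class}(c) shows that the solution
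$u$ with zero trace is the smallest positive bounded solution. We call it the
\emph{minimal solution}. It is the limit of the solutions $u_n$ on $\Om_n$
with zero forcing. By \eqref{eq:contr} these are positive and increase with
$n$, because $u_{n+1}|_{\Om_n}$ solves the problem on $\Om_n$ with positive
forcing. Fatou's lemma and \eqref{eq:contr} give, for minimal solutions,
\begin{equation}\label{eq:l1}
 \|u(t)-\tilde u(t)\|_1\le\|u_0-\tilde u_0\|_1,
 \qquad\text{in particular}\quad\|u(t)\|_1\le\|u_0\|_1 .
\end{equation}
The balance \MB{} asserts the vanishing of the defect
\[
 \Lambda(t):=\|u_0\|_1-\|u(t)\|_1-\sum_x\kappa(x)F_t(x).
\]

\begin{lemma}\label{lem:defect}
Let $u$ be the minimal solution with datum $u_0\in\mathcal D_+$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ is recurrent, then $\Lambda=0$.
\item If $G$ is transient, then
\[
 F_t(x)=\langle u_0-u(t),g(x,\cdot)\rangle
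 \qquad\text{and}\qquad\Lambda(t)=\langle u_0-u(t),q\rangle .
\]
In particular, $\Lambda(t)$ is continuous in $u_0$ for the $\ell^1$-norm.
\item If $u_0$ has finite support, then $u^*:=\max_{0\le t\le T}u(t,\cdot)$
belongs to $\ell^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\chi_n:=g_{\Om_n}(o,\cdot)/g_{\Om_n}(o,o)$. By recurrence and
\eqref{eq:hit}, $\chi_n\uparrow1$. By \eqref{eq:green},
$\|\Delta\chi_n\|_1\le2/g_{\Om_n}(o,o)\to0$. Since $F_t$ is bounded,
$\langle u_0-u(t),\chi_n\rangle=\langle F_t,\Delta\chi_n\rangle\to0$. As
$\kappa=0$, this gives $\Lambda(t)=0$.

(b) The function $\int_0^t\Phi u_n\dd s$ is supported in $\Om_n$, where its
Laplacian is $u_0-u_n(t)$. By Green's formula and \eqref{eq:green}, its value
at $x$ is $\langle u_0-u_n(t),g_{\Om_n}(x,\cdot)\rangle$. Dominated
convergence, with majorant $(u_0+u(t))g(x,x)$, gives the first identity. By
\eqref{eq:kill} and Fubini's theorem,
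$\sum_x\kappa(x)F_t(x)=\langle u_0-u(t),1-q\rangle$, which gives the second.
Continuity follows from \eqref{eq:l1}.

(c) Let $C:=\|\Delta\Phi u_0\|_1<\infty$. For large $n$, the function $u_0$ is
a stationary solution on $\Om_n$ with forcing $(\Delta\Phi u_0)|_{\Om_n}$. Two
applications of Lemma~\ref{lem:finite} give
\[
 \|u_n(t+\delta)-u_n(t)\|_1\le\|u_n(\delta)-u_0\|_1\le C\delta .
\]
Fatou's lemma, first as $n\to\infty$ and then as $\delta\downarrow0$, yields
$\|\partial_tu(t)\|_1\le C$. Hence
$u^*\le u_0+\int_0^T|\partial_tu|\dd t\in\ell^1$.
\end{proof}

We can now prove the mass criterion. The comparison of $F_t$ with $g_o$ in
Step~1 is suggested by Na\"im's theory of quotients by the Green function
\cite{Nai}, although no result of that theory is used.

\begin{theorem}[Exact criterion for the mass balance]\label{thm:mass}
Let $\phi\in\mathcal I$ with $\sup\phi>0$. If $G$ is transient, the following
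are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $T>0$ and every $u_0\in\mathcal D_+$, the minimal solution
satisfies \MB{}.
\item For some $T>0$ and every finitely supported $u_0\ge0$, the minimal
solution satisfies \MB{}.
\item $\sum_{y\in A}\psi(cg_o(y))\mu(y)=\infty$ for every massive $A$ and
every $c>0$.
\item $G_c$ satisfies \SCinf{} for every $c\in(0,c_\phi)$.
\end{enumerate}
On an arbitrary graph, all bounded positive solutions with data in
$\mathcal D_+$ satisfy \MB{} if and only if either $G$ is recurrent, or $G$ is
transient and satisfies both \SCinf{} and \textup{(iv)}.
\end{theorem}

\begin{proof}
Since $\psi$ is increasing, it suffices to consider $c<c_\phi$ in (iii).
Lemma~\ref{lem:massive}, applied to $G_c$, then shows that (iii) and (iv) are
equivalent. Clearly (i) implies (ii).

\medskip\noindent\textbf{Step 1: (iii) implies (i).}
By the continuity in Lemma~\ref{lem:defect}(b), we may assume that $u_0$ has
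finite support. Fix $t\in(0,T]$ and $\eps>0$, and let $A:=\{F_t>\eps g_o\}$.
Since $F_t\le t\phi(u^*)$, \eqref{eq:psi} gives $\psi(\eps g_o/t)\le u^*$ on
$A$. By Lemma~\ref{lem:defect}(c) and (iii), $A$ is not massive.

Put $B_n:=\Om_n\setminus A$ and
\[
 p_n(x):=\PP_x(\tau_X=\infty\text{ and }Y_k\in B_n\text{ for some }k\ge0).
\]
Then $p_n\uparrow q-q_A=q$. By transience the chain visits the finite set
$B_n$ only finitely often. Decomposing according to the last visit gives
\[
 p_n(x)=\sum_{y\in B_n}g(x,y)\lambda_n(y),\qquad
 \lambda_n(y):=d(y)\,\PP_y(Y_k\in X\setminus B_n\text{ for all }k\ge1).
\]
Lemma~\ref{lem:defect}(b) and the bound $0\le F_t\le\eps g_o$ on $B_n$ now
yield
\[
 0\le\langle u_0-u(t),p_n\rangle=\sum_{y\in B_n}F_t(y)\lambda_n(y)
 \le\eps\,p_n(o)\le\eps .
\]
Letting $n\to\infty$ we obtain $0\le\Lambda(t)\le\eps$. Hence $\Lambda(t)=0$.

\medskip\noindent\textbf{Step 2: (ii) implies (iii).}
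Suppose that $\sum_A\psi(cg_o)\mu<\infty$, where $0<c<c_\phi$ and
$q_A(x)>0$ for some $x\in A$. We construct $u_0\in\mathcal D_+$ such that
$\Lambda(t)>0$ for all small $t>0$. Since $\Lambda(t)$ is continuous in $u_0$,
this contradicts (ii).

Choose $\eps>0$ with $v:=\eps g_A(x,\cdot)\le cg_o$, and put $u_0:=\psi(v)$.
As $v$ vanishes outside $A$ and $\sup v<\sup\phi$, we have
$u_0\in\mathcal D_+$ and $\Phi u_0=v$. By \eqref{eq:green},
$\|\Delta v\|_1\le2\eps$. We claim that the minimal solution satisfies
\begin{equation}\label{eq:lip}
 \|u(t)-u_0\|_1\le t\,\|\Delta v\|_1 .
\end{equation}
For $n$ with $x\in\Om_n$, let $v_n:=\eps g_{A\cap\Om_n}(x,\cdot)$. On
$A\cap\Om_n$ we have $\Delta v_n=\Delta v$ by \eqref{eq:green}. On
$\Om_n\setminus A$ both $v_n$ and $v$ vanish, so $0\le v_n\le v$ gives
$0\le-\Delta v_n\le-\Delta v$. Thus $|\Delta v_n|\le|\Delta v|$ on $\Om_n$.

Let $z_n$ be the solution on $\Om_n$ with initial value $\psi(v_n)$ and zero
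forcing. Since $\psi(v_n)$ is a stationary solution with forcing
$(\Delta v_n)|_{\Om_n}$, Lemma~\ref{lem:finite} gives
\[
 \|z_n(t)-\psi(v_n)\|_1\le t\,\|\Delta v\|_1,
 \qquad\|z_n(t)-u_n(t)\|_1\le\|\psi(v_n)-u_0\|_1 .
\]
The last norm tends to zero, because $v_n\uparrow v$ and $\psi$ is
left-continuous. So $z_n(t)\to u(t)$ pointwise, and Fatou's lemma proves
\eqref{eq:lip}.

By \eqref{eq:int}, $(u_0-u(t))/t\to\Delta v$ pointwise as $t\downarrow0$. By
\eqref{eq:lip} and Fatou's lemma the $\ell^1$-norms converge too, so
Scheff\'e's lemma gives convergence in $\ell^1$. Using
Lemma~\ref{lem:defect}(b), \eqref{eq:green} and the strong Markov property, we
conclude that
\[
 \lim_{t\downarrow0}\frac{\Lambda(t)}t=\langle\Delta v,q\rangle
 =\eps\bigl(q(x)-\EE_x[q(Y_{\tau_A});\tau_A<\infty]\bigr)=\eps\,q_A(x)>0 .
\]

\medskip\noindent\textbf{Step 3: Arbitrary bounded positive solutions.}
Under \SCinf{}, and in particular on recurrent graphs, the minimal solution is
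the only bounded one. In this case the last assertion follows from the
equivalence just proved and Lemma~\ref{lem:defect}(a). If \SCinf{} fails,
choose $r$ with $\phi(r)>0$. By Theorem~\ref{thm:class}, the solution with
$u_0=0$ and constant trace $\phi(r)$ is positive and nonzero, so it violates
\MB{}.
\end{proof}

\begin{remark}\label{rem:old}
The mass theorem of \cite{BHSW} is a special case. Let $G$ be transient and
satisfy \SCinf{}. If $\mu(X)<\infty$, then Lemma~\ref{lem:massive} and the
boundedness of $g_o$ show that there are no massive sets, so (iii) holds. If
\LG{} holds, then $\psi(s)\ge s/C$ for small $s$, and (iii) follows from the
same lemma.
\end{remark}

We next evaluate the criterion on the Cayley graph of an infinite finitely
generated group, with unit edge weights, $\mu=1$ and $\kappa=0$. Here $a$ is
constant on $X$, so $\nu=0$. Let $|y|$ be the distance to $o$ and
$B(n)=\{|y|\le n\}$. We use the following known results.
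\begin{itemize}
\item Either $|B(n)|\asymp n^N$ for an integer $N$, or $|B(n)|\ge c_Nn^N$ for
every $N$. The graph is recurrent exactly in the first case with $N\le2$. A
bound $|B(n)|\ge cn^N$ implies $\PP_x(Y_n=y)\le Cn^{-N/2}$. These facts rest
on theorems of Gromov and Varopoulos; see \cite{VSC,Woe}.
\item If $|B(n)|\asymp n^N$ with $N\ge3$, then
$\PP_o(Y_n=y)\le Cn^{-N/2}e^{-|y|^2/(Cn)}$ and $g_o(y)\asymp(1+|y|)^{2-N}$;
see \cite{HSC}.
\end{itemize}
We say that \emph{mass is conserved} if \MB{} holds for all bounded positive
solutions with data in $\mathcal D_+$.

\begin{corollary}\label{cor:groups}
On a Cayley graph of polynomial growth of degree $N\le2$, mass is conserved
for every $\phi$. For degree $N\ge3$, it is conserved if and only if
\begin{equation}\label{eq:BC}
 \int_0^1\phi(r)^{-N/(N-2)}\dd r=\infty,
\end{equation}
the integrand being infinite where $\phi=0$. For $\phi(r)=r|r|^{m-1}$ this
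means $m\ge(N-2)/N$. If the growth is not polynomial, mass is conserved for
this power if and only if $m\ge1$.
\end{corollary}

\begin{proof}
The case $N\le2$ is recurrent. In the other cases, \eqref{eq:psi} gives
\begin{equation}\label{eq:layer}
 \sum_{y\in A}\psi(cg_o(y))=\int_0^\infty|A\cap\{cg_o>\phi(r)\}|\dd r,
\end{equation}
and for $c<c_\phi$ the integrand vanishes for large $r$.

Suppose that $|B(n)|\ge c_Nn^N$ with $N\ge3$. For a nonempty finite set
$S\subseteq\{g_o>\lambda\}$,
\[
 \lambda|S|\le\sum_{y\in S}g_o(y)
 \le1+\sum_{n\ge1}\min\{1,C|S|n^{-N/2}\}\le C'|S|^{2/N}.
\]
Hence $|\{g_o>\lambda\}|\le C''\lambda^{-N/(N-2)}$. If the integral in
\eqref{eq:BC} is finite, then \eqref{eq:layer} is finite for the massive set
$X$, and mass is not conserved. For nonpolynomial growth and $m<1$ this
applies with $N$ large, while $m\ge1$ is covered by Remark~\ref{rem:old}.

Now let $|B(n)|\asymp n^N$ with $N\ge3$, and let $q_A(x)>0$. By the Gaussian
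bound and translation invariance, there is $k$ such that
$\PP_x(|Y_n|>k\sqrt n)\le q_A(x)/2$ for all $n\ge1$. Therefore
\[
 q_A(x)/2\le\PP_x\bigl(Y_n\in A\cap B(k\sqrt n)\bigr)
 \le Cn^{-N/2}\,|A\cap B(k\sqrt n)|.
\]
With the lower bound for $g_o$, this gives
$|A\cap\{g_o>\lambda\}|\ge c_A\lambda^{-N/(N-2)}$ for small $\lambda>0$. So
\eqref{eq:BC} makes \eqref{eq:layer} infinite for every massive $A$ and every
$c>0$.
\end{proof}

Finally, birth--death chains show that stochastic completeness and
conservation of mass by minimal solutions are independent properties.

\begin{example}
Let $X=\{0,1,2,\dots\}$, $\kappa=0$ and $o=0$, with edges between consecutive
integers only. In the transient case $g_o(n)=\sum_{k\ge n}1/w(k,k+1)$, and
every strictly decreasing null sequence arises in this way. The massive sets
are the cofinite ones. Thus $G$ is stochastically complete if and only if
$\sum g_o\mu=\infty$, while minimal solutions conserve mass if and only if
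$\sum\psi(cg_o)\mu=\infty$ for all $c\in(0,c_\phi)$.

\smallskip\noindent\textbf{(a) Every nonlinearity violating \LG{} loses mass
on some stochastically complete graph.}
Choose $r_n\downarrow0$ such that $\phi(r_n)\ge2^nr_n$ and $\phi(r_n)$
decreases strictly. Take $g_o(n)=\phi(r_n)$ and $\mu=1/g_o$. Then
$\sum g_o\mu=\infty$, but $\sum\psi(g_o)\mu\le\sum2^{-n}$. An example for the
power $m=1/2$ was given in \cite{BHSW}.

\smallskip\noindent\textbf{(b) Every critical exponent occurs.}
Given $m_0>0$, take $g_o(n)=2^{-n}$ and $\mu(n)=2^{n/m_0}$. For
$\phi(r)=r|r|^{m-1}$, minimal solutions conserve mass exactly when $m\ge m_0$.
If $m_0>1$, this happens on a stochastically incomplete graph. Compare
\cite{KK} for loss of mass in the porous medium equation on $\R^N$ with a
rapidly decaying density.
\end{example}

\end{document}
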